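\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\operatorname}
\newcommand{\BSk}{\op{BSk}}
\newcommand{\Mat}{\op{Mat}}
\newcommand{\re}{\op{Re}}
\newcommand{\im}{\op{Im}}
\newcommand{\pr}{\op{pr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}

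\title[Spectral networks on configuration spaces]{Spectral networks on configuration spaces and braid skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K31; Secondary 53D40, 20C08.}

\begin{document}

\begin{abstract}
For a spectral curve $\Sigma\to C$ of any degree, with simple ramification and complete ends, we construct an injective homomorphism from the braid skein algebra of $C$ to matrices over the Novikov completion of the braid skein algebra of $\Sigma$. No exactness is assumed. The homomorphism is the parallel transport of a spectral network on the configuration space of $C$, which we prove exists and is unique. For real exact curves, the case studied by Honda, Tian and Yuan, it is given by finite sums over $\Z[\hbar]$. We also show that the poles have to be removed from the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

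Fix a closed Riemann surface $\overline C$, an integer $N\ge 2$, and a meromorphic $i$-differential $\phi_i$ for each $1\le i\le N$. Let $P$ be the set of their poles, which may be empty, and put $C=\overline C\setminus P$. The \emph{spectral curve}
\[
\Sigma=\{(z,\zeta)\in T^*C \mid \zeta^N+\phi_1(z)\zeta^{N-1}+\dots+\phi_N(z)=0\}
\]
is an $N$-fold branched cover $\pi\colon\Sigma\to C$. Away from the set $Z$ of branch points, its sheets are graphs of holomorphic forms $\zeta_1dz,\dots,\zeta_Ndz$.

Gaiotto, Moore and Neitzke \cite{GMN13} attach to $\Sigma$ a graph of trajectories on $C$, its \emph{spectral network}, and use it to lift a path on $C$ to a sum of paths on $\Sigma$. Existence of the network for a dense set of phases was proved in \cite{Kuw24,CN25}, and in the exact case the lifting rule was identified with family Floer theory \cite{Nho23,CN25}. Neitzke and Yan quantized the rule for links when $N=2$ \cite{NY20}. For $N=3$ they gave a partial rule and left its isotopy invariance open \cite{NY22}. Ekholm, Longhi, Park and Shende \cite{ELPS25} obtained a map of HOMFLYPT skein algebras of links for every $N$ by counting holomorphic curves, whenever $\Sigma$ bounds none, and made it explicit for $N=2$.

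This paper concerns the version for braids, due to Honda, Tian and Yuan \cite{HTY26}. They assume that $\Sigma$ is \emph{real exact}, meaning that $\re(\zeta\,dz)$ is exact on $\Sigma$. Using higher-dimensional Heegaard Floer homology and the isomorphism of \cite{HTY22}, they define an algebra map $\mathcal F_{\op{hol}}$ from the braid skein algebra of the base to $\Mat(N^\kappa,\BSk_\kappa(\Sigma))$ \cite[Theorem 1.6, Corollary 1.7]{HTY26}. The count is shown to be finite for each power of $\hbar$. They also define a map $\mathcal F_{\op{Mor}}$ by folded Morse trees, whose multiplicativity rests on their conjecture that $\mathcal F_{\op{Mor}}=\mathcal F_{\op{hol}}$.

Real exactness is a strong restriction. It requires all periods to be imaginary, and it never holds when $P$ is empty, since a harmonic function on a closed surface is constant. We remove it. Our standing assumptions are the following.

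\begin{condition}\label{cond:simple}
The curve $\Sigma$ is smooth, and every fiber of $\pi$ has at least $N-1$ points.
\end{condition}

\begin{condition}\label{cond:complete}
The distance $d$ on $C$ defined by the length element $\min_{i\ne j}|\zeta_i-\zeta_j|\,|dz|$ is complete.
\end{condition}

Condition~\ref{cond:simple} is also imposed in \cite{HTY26}. Condition~\ref{cond:complete} is vacuous if $P$ is empty, and holds if $|\zeta_i-\zeta_j|\ge c/|z|$ near each pole for all $i\neq j$. Conditions of this kind are customary for $\kappa=1$ \cite{Nho23,Kuw24}.

Write $\widehat{\BSk}_\kappa(\Sigma)$ for the Novikov completion with respect to $\re(\zeta\,dz)$. Its coefficients are polynomials in $\hbar$; see Section~\ref{sec:skein}. We prove:

\begin{theorem}\label{thm:main}
Let $\kappa\ge1$. For all but countably many $\theta\in(-\pi/2,\pi/2)$ there is exactly one spectral network of phase $\theta$ on $C^\kappa$, in the sense of Definition~\ref{def:network}. Its parallel transport is a map of $\Z[\hbar]$-algebras
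\[
\mathcal F_\theta\colon \BSk_\kappa(C)\to\Mat(N^\kappa,\widehat{\BSk}_\kappa(\Sigma))
\]
with the following properties.
\begin{enumerate}
\item $\mathcal F_\theta$ is injective.
\item Modulo $\hbar$ it is the $\kappa$-th tensor power of the path lifting map for $\kappa=1$.
\item If $\Sigma$ is real exact, it takes values in $\Mat(N^\kappa,\BSk_\kappa(\Sigma))$, with no completion in $\hbar$ or in the action.
\end{enumerate}
\end{theorem}

For $\kappa=1$ our axioms are the detour rule of \cite{GMN13}. For every $N$ and $\kappa$, the map can be computed by a one-dimensional scattering algorithm (Remark~\ref{rem:algorithm}). Property (1) is an analog of the injectivity of the quantum trace \cite{BW11}. The theorem covers the spectral curves of the Hitchin system:

\begin{corollary}
If all $\phi_i$ are holomorphic and Condition~\ref{cond:simple} holds, the braid skein algebra of the closed surface $\overline C$ embeds in $\Mat(N^\kappa,\widehat{\BSk}_\kappa(\Sigma))$.
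\end{corollary}

In \cite{HTY26} the base is taken to be $\overline C$ even when there are poles. This needs a correction.

\begin{proposition}\label{prop:poles}
Suppose that $\overline C$ has positive genus and $P\neq\varnothing$. Let $\Sigma'\subset T^*\overline C$ be the closure of $\Sigma$, assumed smooth. There is no unital algebra map $\BSk_1(\overline C)\to\Mat(N,\BSk_1(\Sigma'))$ that sends each loop $g$ to a combination of paths whose projections to $\overline C$ are homotopic to $g$.
\end{proposition}

A count of disks or trees as in \cite{HTY26} has this homotopy property, because each disk or tree projects to a homotopy. So the results there must be read with the poles deleted from the base. Example~\ref{ex:incomplete} shows that Condition~\ref{cond:complete} cannot simply be dropped from Theorem~\ref{thm:main}.

\begin{remark}
Our construction does not use holomorphic curves. We expect $\mathcal F_\theta$ to be conjugate to the punctured versions of $\mathcal F_{\op{hol}}$ and $\mathcal F_{\op{Mor}}$, but we do not prove this. In particular, the punctured form of \cite[Conjecture 1.9]{HTY26} remains open.
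\end{remark}

Our networks are wall-crossing structures in the sense of Kontsevich and Soibelman \cite{KS14}. Their walls are born at the branch points and along the diagonal, where they carry the detours and exchanges of \cite{NY20}. Tracing walls back to their sources, and building them in order of increasing period, are ideas from \cite{GMN13,KS14}. Two further observations drive the proof. First, when all points but one are frozen in general position, the network becomes an ordinary network on $C$ with extra sources. This gives uniqueness and all finiteness statements. Second, the relation $\sigma^2=1+\hbar\sigma$ removes, one power of $\hbar$ at a time, the obstruction to continuing a wall across the diagonal.

Section~\ref{sec:skein} sets up the algebras. In Section~\ref{sec:networks} we define networks and prove uniqueness. Section~\ref{sec:local} constructs local models, and Section~\ref{sec:existence} proves existence and Theorem~\ref{thm:main}. Section~\ref{sec:poles} treats the poles.

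\section{The braid skein algebra and its completion}\label{sec:skein}

\subsection{Braid skein algebras}

Let $M$ be an oriented surface of finite type. The objects of the category $\mathcal B(M)$ are the finite subsets of $M$. Its morphisms are $\Z[\hbar]$-linear combinations of isotopy classes of braids, composed from left to right, modulo
\[
\sigma-\sigma^{-1}=\hbar
\]
for every counterclockwise half twist $\sigma$ of two points. The \emph{braid skein algebra} $\BSk_\kappa(M)$ of \cite{MS21,HTY22} is the endomorphism algebra of a $\kappa$-point set. For a disk it is the Hecke algebra $H_\kappa$, with its standard basis $T_w$. Modulo $\hbar$, a braid remembers only the homotopy classes of its strands.

As in \cite{HTY26}, braids on $\Sigma$ avoid the ramification points, and moving a strand across one changes the sign. This sign can be removed by counting intersections with a mod $2$ chain whose boundary is the set of ramification points. So the next lemma applies to $\Sigma$ as well as to $C$. Its spanning argument is in the spirit of the Morse theory of \cite{HKTY25}.

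\begin{lemma}\label{lem:free}
If no component of $M$ is a sphere, every morphism module of $\mathcal B(M)$ is a free $\Z[\hbar]$-module.
\end{lemma}

\begin{proof}
We may assume that $M$ is connected, with a complete flat or hyperbolic metric. Consider braids from $\bp$ to $\bp'$ as paths in $M^\kappa$. After moving $\bp'$ slightly, no geodesic from $\bp$ to an ordering of $\bp'$ meets the big diagonal. These geodesics are braids, and they form a basis modulo $\hbar$.

Etingof proved that the Hecke algebra of a complex orbifold $Y/G$ with $\pi_2(Y)\otimes\Q=0$ is a flat formal deformation of $\C[\pi_1^{\op{orb}}(Y/G)]$ \cite[Theorem 3.7]{Eti17}. For $M^\kappa/\mathfrak S_\kappa$ this says that the $\hbar$-adic completion of $\C\otimes\BSk_\kappa(M)$ is flat over $\C[[\hbar]]$. Hence the geodesics are linearly independent.

Suppose that they do not span. Let $L$ be the infimum of the lengths of braids outside their span. Choose such braids $b_k$, of constant speed and with lengths tending to $L$, converging uniformly to a path $c$. Fix $t_0$, take normal coordinates at the points of $c(t_0)$, and let $t_-\le t_0\le t_+$ be close together.

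The part of $b_k$ over $[t_-,t_+]$ is a combination of the straight segments from $b_k(t_-)$ to $w\,b_k(t_+)$, with $w$ in the stabilizer of $c(t_0)$. Indeed, after a small perturbation, any two strands of such a segment cross at most once in a generic projection, so the segments are unitriangular in the basis $T_w$. One of the resulting braids lies outside the span, and so has length at least $L$. In the limit, some segment from $c(t_-)$ to $w\,c(t_+)$ has length at least $L(t_+-t_-)$.

Taking $t_-=t_0$ or $t_+=t_0$ shows that $c$ is a geodesic of speed $L$ on each side of $t_0$. Taking $t_\pm=t_0\pm\epsilon$ with $\epsilon\to0$ shows that the two velocities differ by an element of the stabilizer. Thus $c$ becomes a geodesic after finitely many permutations of coordinates. It therefore avoids the diagonal and is itself a geodesic. Then $b_k$ is isotopic to $c$ for large $k$, a contradiction.
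\end{proof}

\subsection{Charges and periods}

Let $D\subset C^\kappa$ be the union of the hypersurfaces $\{x_a=x_b\}$ and $\{x_a=z\}$, $z\in Z$, and put $X=C^\kappa\setminus D$. We give $C^\kappa$ the distance $d(x,y)=\sum_a d(x_a,y_a)$. Its closed balls are compact by Condition~\ref{cond:complete}. For $x\in X$ let
\[
A_x=\bigoplus_{\bp,\bp'}\op{Hom}_{\mathcal B(\Sigma)}(\bp,\bp'),
\]
where $\bp,\bp'\in\Sigma^\kappa$ run over the $N^\kappa$ lifts of $x$. This algebra does not depend on the ordering of $x$. At a base configuration it is the algebra $\Mat(N^\kappa,\BSk_\kappa(\Sigma))$ of \cite{HTY26}.

A path in $X$ has a \emph{tautological lift} $\tau$, the sum of its $N^\kappa$ lifts. Conjugation by $\tau$ is called \emph{continuation}. We use it without comment to identify $A_y$ with $A_x$ for $y$ near $x$.

A \emph{charge} over $x\in C^\kappa$ is a triple $\gamma=(\bp,\bp',c)$. Here $\bp,\bp'$ are lifts of $x$, and $c$ is an integral $1$-chain on $\Sigma$ with boundary $\sum p'_a-\sum p_a$, taken modulo boundaries. The charges form a covering space $\Gamma$ of $\Sigma^\kappa\times_{C^\kappa}\Sigma^\kappa$. The relations of $\mathcal B(\Sigma)$ are homogeneous, so $A_x=\bigoplus_\gamma A^\gamma$. An element of some $A^\gamma$ is a \emph{term}, and $g^\gamma$ denotes the $\gamma$-term of $g$.

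Fix $\theta\in(-\pi/2,\pi/2)$ and put $\lambda=e^{-i\theta}\zeta\,dz$, with values $\lambda_1,\dots,\lambda_N$ on the sheets. The \emph{period} and the \emph{action} of a charge are
\[
W(\gamma)=\int_c\lambda,\qquad \mathcal A(\gamma)=\re\int_c\zeta\,dz.
\]
The algebra $\Mat(N^\kappa,\widehat{\BSk}_\kappa(\Sigma))$ consists of formal sums with finitely many terms below any bound on the action. If $\re(\zeta\,dz)=df$, then $\mathcal A(\gamma)=\sum_a(f(p_a')-f(p_a))$ takes finitely many values over a given point. So in the real exact case the completion changes nothing.

The \emph{wall} of $\gamma$ is the locus in $\Gamma$ near $\gamma$ where $W$ is real. The derivative of $W$ in $x_a$ is $\lambda(p'_a)-\lambda(p_a)$. Consequently:
\begin{equation}\label{eq:speed}
\parbox{0.85\textwidth}{if $p_a\ne p'_a$ and only $x_a$ moves along the wall, then $W$ is monotone and changes by at least the distance traveled.}
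\end{equation}

\subsection{Generic phases and general slices}

The hypersurfaces of $D$ stratify $C^\kappa$. Over each stratum, $\Gamma$ is a covering space with countably many components, and $W$ is holomorphic. Call $\theta$ \emph{generic} if $W$ is not a nonzero real constant on any of these components. This excludes countably many values. \emph{From now on $\theta$ is generic.}

A point of a stratum of complex codimension one is \emph{general} if, for every charge over it with real period, $W$ vanishes identically along the stratum. A \emph{slice} is a copy of $C$ in $C^\kappa$, obtained by varying one coordinate $x_a$ and fixing the others. It is \emph{general} if it meets $D$ only in general points, and no charge over it with $p_a=p'_a$ has nonzero real period. A nonconstant holomorphic function is real only on a null set, so almost every slice is general.

\section{Spectral networks on configuration spaces}\label{sec:networks}

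\subsection{Factorization}

Let $g$ be $1$ plus a sum of terms with $\re W>0$, finitely many below any bound on $\re W$. By induction on $\re W$ there is a unique factorization
\[
g=g_+\,[g]\,g_-,
\]
where $g_\pm-1$ consists of terms with $\pm\im W>0$, and $[g]-1$ consists of terms with real period. The induction also shows:
\begin{equation}\label{eq:terms}
\parbox{0.85\textwidth}{if $W(\gamma)$ is real, then $[g]^\gamma-g^\gamma$ is an integer combination of products of two or more terms of $g-1$, and the integers depend only on the signs of $\im W$ on such products.}
\end{equation}
If $g\in A_x$ and $y$ is near $x$, we write $g_\pm(y)$ and $[g]_y$ for the factors of the continuation of $g$ to $y$. Nonzero signs of $\im W$ persist. So, up to any given bound on $\re W$ and for $y'$ close enough to $y$,
\begin{equation}\label{eq:trans}
[g]_{y'}=[[g]_y]_{y'},\qquad g_+(y')=g_+(y)\cdot([g]_y)_+(y').
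\end{equation}

\subsection{Initial walls and the definition}

Consider a point of $D$ that lies on a single hypersurface.

Suppose that the hypersurface is $\{x_a=x_b\}$. For sheets $i\ne j$, an \emph{exchange} $\se$ moves one point along sheet $i$ from $x_a$ to $x_b$ and another along sheet $j$ from $x_b$ to $x_a$, by short paths. It fixes arbitrary lifts of the other points. Its period is $\int_{x_a}^{x_b}(\lambda_i-\lambda_j)$.

Suppose that the hypersurface is $\{x_a=z_0\}$. Since $\Sigma$ is smooth, $\zeta$ is a coordinate at the ramification point, and the odd part of a primitive of $\lambda$ vanishes there to order exactly three. So there are coordinates $u$ on $\Sigma$ and $z=u^2$ on $C$ with $\lambda=d(u^3+h(u^2))$. A \emph{detour} $\sd$ moves a lift $-u$ of $x_a$ to $u$ along a clockwise half circle, and fixes arbitrary lifts of the other points. Its period is $2u^3$.

The \emph{initial network} is $1+\hbar\sum\se$ in the first case and $1+\sum\sd$ in the second. The sums run over the exchanges or detours with positive real period.

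\begin{definition}\label{def:network}
Let $U\subset C^\kappa$ be open and let $e\colon U\to\R$ be $\frac12$-Lipschitz. A \emph{network on $U$ below $e$} is a family $S_x\in A_x$, $x\in U\cap X$, with the following properties.
\begin{enumerate}
\item[(N1)] $S_x-1$ consists of terms with $0<W\le e(x)$. The set of their charges, called the \emph{support}, is relatively compact in $\Gamma$ over each compact subset of $U$.
\item[(N2)] For $y$ close enough to any given $x\in U\cap X$, we have $S_y=[S_x]_y$ after discarding the terms with $W>e(y)$.
\item[(N3)] Near each general point of $U\cap D$, the family $S$ is the initial network after discarding the terms with $W>e$.
\end{enumerate}
A \emph{spectral network} on $U$ is a family of formal sums whose truncation $S^{\le E}$ at each constant $E$ is a network below $E$.
\end{definition}

We also use this definition with coefficients modulo $\hbar^n$, and with each $A^\gamma$ replaced by its $\hbar$-adic completion.

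\begin{remark}\label{rem:tensor}
Modulo $\hbar$, a tensor product of $\kappa$ spectral networks for one point is a spectral network. Indeed, factorization commutes with tensor products. Moreover, at a general point of $D$ no coordinate carries a term of positive period.
\end{remark}

\subsection{Parallel transport}\label{ss:transport}

Let $S$ satisfy (N1) and (N2) below every constant. Fix $E$ and put $c=\frac12\cos\theta$. Around each $x$ choose a ball on which (N2) holds for $g=S_x^{\le E}$, and on which every term of $g-1$ has $\mathcal A\ge c\re W>0$. For a path from $y$ to $y'$ in this ball, set
\[
T_x=g_+(y)^{-1}\,\tau\,g_+(y').
\]
This is multiplicative and depends only on the endpoints. By \eqref{eq:trans}, $T_x$ and $T_y$ agree on short paths near $y$, modulo terms of action at least $cE$.

Now subdivide an arbitrary path and multiply. All inserted terms have positive action, and the actions of tautological lifts are bounded in terms of the path. So the product is independent of the choices, and is invariant under a given homotopy, modulo terms of action at least $cE-K$. Here $K$ depends on the path or homotopy but not on $E$. Letting $E\to\infty$ defines the \emph{parallel transport} $T$, a functor on the fundamental groupoid of $U\cap X$ with values in the completion.

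When a path crosses a single wall in the direction of increasing $\im W$, the transport inserts the factor $S_x$ into the tautological lift. We want the following relations.
\begin{enumerate}
\item[(M)] The transport is $1$ along a meridian of $\{x_a=z_0\}$, and it satisfies $T-T^{-1}=\hbar$ along a half twist.
\end{enumerate}

\begin{lemma}\label{lem:monodromy}
Suppose that, near a general point of $D$, all terms of $S-1$ have the charges of exchanges or detours. Then \textup{(M)} holds there if and only if $S$ is the initial network there.
\end{lemma}

\begin{proof}
Two terms at the same point have product zero, so the terms are constant along their walls. We may fix the lifts of the points that are not involved.

Along a half twist, $T$ preserves the unordered pair of sheets $\{i,j\}$. If $i=j$, then $T=\sigma$. If $i\ne j$, we can choose the path to start just before a given wall and to cross no other wall for this pair. Then $T=(1+c)\tau$, where $c$ is the term on the wall, $c$ and $\tau$ are off-diagonal, $c^2=0$ and $\tau^2=1$. So $T-T^{-1}=c\tau+\tau c$. This equals $\hbar$ exactly when $c$ is $\hbar$ times the corresponding entry of $\tau$, that is, when $c=\hbar\se$.

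Along a meridian of a branch point, only the two ramified sheets matter. There $T=(1+c_1)(1+c_2)(1+c_3)\tau$, where $\tau$ is off-diagonal and $\tau^2=-1$. The terms $c_1$ and $c_3$ occupy one off-diagonal entry, and $c_2$ occupies the other. Expanding, $T=1$ says that $c_2$ is an entry of $\tau^{-1}$, that $c_1c_2$ and $c_2c_3$ are $-1$ in their diagonal entries, and that $c_1+c_3+c_1c_2c_3$ is the other entry of $\tau^{-1}$. This holds exactly when each $c_k$ is an entry of $\tau^{-1}$, which is a detour.
\end{proof}

\subsection{Descent along slices}

Suppose that for each charge with positive period we are given a subgroup of \emph{good} terms, the other terms being \emph{bad}. We require the following, over a set that contains the support of the network under consideration.
\begin{enumerate}
\item[(G1)] The terms of the initial network are good, and products of good terms are good.
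\item[(G2)] A good term stays good when one point moves along the wall with $W$ increasing.
\item[(G3)] A bad term stays bad at all sufficiently near points of its wall.
\end{enumerate}

\begin{lemma}\label{lem:descent}
Let $S$ be a network on $U$ below $e$, with a bad term of period $w$ at $x$. If the closed ball of radius $r$ about $x$ lies in $U$, then $S$ has a bad term of period at most $w-\frac34r$ at a point $y$ with $d(x,y)=r$. In particular, a network on $C^\kappa$ has no bad terms.
\end{lemma}

\begin{proof}
By \eqref{eq:terms}, (G1) and (G3), a bad term of least period at any point \emph{persists}: the term of the same charge is bad at all nearby points of its wall that lie below the cutoff. By \eqref{eq:speed}, moving one point down a wall keeps us below the cutoff.

Take a bad term of least period at $x$. Since $\theta$ is generic, $p_a\ne p'_a$ for some $a$. Move $x_a$ slightly down the wall and then perturb. We obtain a bad term of period at most $w$ at a point $x^*$ of a general slice, with $d(x,x^*)<r/4$.

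Let $\mathcal Q$ be the set of charges over this slice and within the ball that carry a bad term and satisfy $W+d(x^*,\cdot)\le w$. By (N1) there is a sequence in $\mathcal Q$ on which $W$ tends to its infimum and which converges to a charge $\gamma$ over some point $y$. By (N3) and (G1), $y\notin D$. By (N2), $W(\gamma)>0$. Since the slice is general, the wall of $\gamma$ meets it in an analytic arc parametrized by $W$.

The finitely many relevant signs of $\im W$ are constant on the part of this arc just above $y$. So the $\gamma$-term there is the continuation of a fixed integer combination of products of terms of $S_y-1$. Either $S_y^\gamma$ is bad, or this combination is bad by (G2). In both cases $S_y$ has a bad term of period at most $W(\gamma)$. The lowest such term belongs to $\mathcal Q$ and attains the infimum.

If $y$ were interior to the ball, persistence and \eqref{eq:speed} would give an element of $\mathcal Q$ with smaller period. Hence $d(x,y)=r$, and the period is at most $w-d(x^*,y)\le w-\frac34r$. For the last assertion, take $r>2w$.
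\end{proof}

\begin{corollary}\label{cor:unique}
Suppose that two networks on $U$ below $e$ differ at $x$ in a term of period $w$, and that the closed ball of radius $r$ about $x$ lies in $U$. Then they differ in a term of period at most $w-\frac34r$ at a point at distance $r$ from $x$. In particular, there is at most one network on $C^\kappa$ below $e$.
\end{corollary}

\begin{proof}
The proof of Lemma~\ref{lem:descent} applies to the pair of networks, with coefficients in $A_x\times A_x$. Call a pair of terms good if its two entries are equal.
\end{proof}

Fix $z_*\in C$ and put $\rho(x)=\frac12\sum_a d(x_a,z_*)$. This function is proper and $\frac12$-Lipschitz. By uniqueness, a network on $C^\kappa$ below $t-\rho$ is invariant under reordering the points.

\begin{corollary}\label{cor:bounded}
For each $t$ there is a compact subset of $\Gamma$ that contains the support of every network on $C^\kappa$ below $t'-\rho$, for all $t'\le t$ and modulo every power of $\hbar$.
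\end{corollary}

\begin{proof}
The supports lie over the compact set $\{\rho\le t\}$. Let $\eta$ be a closed real $1$-form on $\Sigma$ that vanishes near the ramification points. Over $\{\rho\le t+1\}$ we have $|\eta_i-\eta_j|\le K|\lambda_i-\lambda_j|$ for some $K$. Call a term good if it is zero or its charge satisfies $\int_c\eta\le KW$. Then (G1)--(G3) hold, so $\int_c\eta\le Kt$ on the supports. Apply this to finitely many forms that span $H^1(\Sigma;\R)$, and to their negatives.
\end{proof}

\begin{remark}\label{rem:algorithm}
After its first step, the proof of Lemma~\ref{lem:descent} stays in one slice. So the restriction of a spectral network to a general slice is determined by its initial rays. These leave the branch points and the $\kappa-1$ frozen points. One extends them as trajectories of the forms $\lambda_i-\lambda_j$ and applies (N2) at their intersections, in order of increasing period. Below a given period, only finitely many analytic arcs occur. Every braid can be arranged to move one point at a time, so this computes the transport.
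\end{remark}

\section{Local models}\label{sec:local}

\begin{proposition}\label{prop:local}
Each $x\in C^\kappa$ has a neighborhood $U=\prod_a\Delta_a$, where the disks $\Delta_a$ are equal or disjoint, that carries a spectral network $S^0$ with the following properties.
\begin{enumerate}
\item Its terms are combinations of braids in $\pi^{-1}(\bigcup_a\Delta_a)$. In particular, their periods tend to $0$ at $x$.
\item It is invariant under the stabilizer of $x$, and its transport satisfies \textup{(M)}.
\item Modulo $\hbar$ its transport is a tensor product over the points, and the $a$-th factor is tautological if $x_a\notin Z$.
\end{enumerate}
\end{proposition}

We first build two functors on a round disk $\Delta$ from explicit walls. A path that crosses a wall, with $\im W$ increasing, picks up $1+\hbar\sum\se$ or $1+\sum\sd$. A configuration that lies on walls is pushed into a chosen adjacent chamber.

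\subsection{The $R$-matrix model}

Take $m$ ordered copies of $\Delta$. There is a wall where $x_b-x_a$ is positive and real. It carries the exchanges along the segment from $x_a$ to $x_b$ in which $x_a$ starts on a higher copy than $x_b$. The positive direction is that of increasing $\im(x_b-x_a)$.

The configurations of $k$ points with distinct heights form a contractible set. Order the points by height and record the copy on which each lies. By the computation in Lemma~\ref{lem:monodromy}, the half twist of two consecutive points acts by $\tau+\hbar$ if the upper point lies on a higher copy than the lower one, and by $\tau$ otherwise. When both lie on the same copy, $\tau$ is a generator of a parabolic subalgebra of $H_k$.

These are the formulas for right multiplication by $T_s$ on $H_k$, viewed as a free module over the parabolic subalgebra with the basis of minimal coset representatives \cite{Deo87}. Indeed, $T_wT_s$ is $T_{ws}+\hbar T_w$, $T_{ws}$ or $T_{s'}T_w$ in the three cases. So the braid and skein relations hold, and we obtain a functor from $\mathcal B(\Delta)$ to matrices over $\mathcal B(\Delta\times\{1,\dots,m\})$. This is the $R$-matrix of Jimbo \cite{Jim86}, in the form that underlies Turaev's coproduct \cite{Tur91}.

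\subsection{The Airy model}

Take the double cover $z=u^2$ of $\Delta$, with the form $d(u^3)$. The three rays where $u^3$ is real cut $\Delta$ into sectors, each foliated by the arcs $\im u^3=\text{const}$. There is a detour wall where a point lies on a ray. There is an exchange wall where two points lie on the same arc, and the exchange follows the two lifts of that arc. These are the rules of \cite{NY20,ELPS25}. We check that they are consistent for braids.

In codimension two, walls that involve different arcs, or an arc and a ray, commute. Three points on one arc are covered by the $R$-matrix model with $m=2$. Two cases remain. In both we write $\sd_a,\sd_b$ for the detours of the two points.

\emph{Two points on the same ray.} Let their lifts be $\pm u_a,\pm u_b$ with $0<u_a<u_b$. The exchange $\se$ takes $(u_a,-u_b)$ to $(-u_a,u_b)$, and $W(\sd_b)=W(\sd_a)+W(\se)$. We need
\[
(1+\sd_a)(1+\sd_b^{>})(1+\hbar\se)=(1+\hbar\se)(1+\sd_b^{<})(1+\sd_a),
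\]
where the superscript is the sign of $\im u_a$ when $\sd_b$ is inserted. All strands pass above the origin, so no signs arise. We express braids relative to the one that preserves the order of the points on the real axis. The detour $\sd_b$ is $\sigma$ if it passes below the other point, and $\sigma^{-1}$ if it passes above.

From $(-u_a,-u_b)$ to $(-u_a,u_b)$, the two sides are $\sigma^{-1}+\hbar$ and $\sigma$. From $(u_a,-u_b)$ to $(u_a,u_b)$, they are $\sigma$ and $\sigma^{-1}+\hbar$. From $(-u_a,-u_b)$ to $(u_a,u_b)$, both are $\sigma$. The remaining entries agree term by term.

\emph{Two points on different rays.} By symmetry, let $\sd_a$ go from $\arg u=\pi$ to $\arg u=0$, and $\sd_b$ from $\arg u=\pi/3$ to $\arg u=4\pi/3$. An exchange wall ends here. It lies in the quadrant $\im W(\sd_a)>0>\im W(\sd_b)$. Its exchange goes from $\pi/3$ to $0$ and from $\pi$ to $4\pi/3$, and its period is $W(\sd_a)+W(\sd_b)$. We need
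\[
(1+\sd_a)(1+\hbar\se)(1+\sd_b)=(1+\sd_b)(1+\sd_a),
\]
that is, $\sd_a\sd_b-\sd_b\sd_a=-\hbar\se$. The two detours cross once. The crossing is positive in $\sd_a\sd_b$ and negative in $\sd_b\sd_a$, so the difference is $\hbar$ times the oriented smoothing. The smoothing has the endpoints of $\se$ and total winding angle $-2\pi$ about the origin, whereas $\se$ has total winding angle $0$. Hence the smoothing equals $-\se$.

Finally, (M) holds by the computation in Lemma~\ref{lem:monodromy}. So we obtain a functor from $\mathcal B(\Delta)$ to matrices over the braid skein category of the double cover.

\subsection{Proof of Proposition~\ref{prop:local}}

\emph{Step 1: Rotating the models.} Let $z_0$ be one of the points $x_a$. Choose a coordinate centered at $z_0$, equal to $u^2$ if $z_0\in Z$. Over a small round disk $\Delta$, the curve has components $\Sigma_1,\dots,\Sigma_m$, and at most one of them is ramified. They take distinct values of $\zeta$ at $z_0$. So we can choose a unit vector $v\in\C$, order the components, and shrink $\Delta$, so that the values of $\re\lambda(v)$ on the components lie in disjoint compact intervals $J_1<\dots<J_m$.

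For $\varphi\in I=[-\pi/2,\pi/2]$, consider the $R$-matrix model with its walls rotated to the direction $e^{i\varphi}v$, and the Airy model for $e^{-i\varphi}d(u^3)$. Both families are trivialized by rotations of $\Delta$. So both define functors on paths of pairs consisting of a configuration and an angle.

Apply the first functor, and then apply the second to the copy of $\Delta$ that corresponds to the ramified component, if there is one. Take the tensor product over disjoint disks around the distinct points $x_a$. We get a functor $\Phi$ on the fundamental groupoid of $(U\cap X)\times I$. It ignores the ordering of the points, and it satisfies (M) for each fixed $\varphi$. We claim:
\begin{enumerate}
\item[(P)] Along a sufficiently short path from $(y,\varphi)$, the value of $\Phi$ is $1$ plus terms with $\re(e^{-i\varphi}W)>0$ at $y$, followed by $\tau$.
\end{enumerate}

The terms inserted by the Airy model have this property, since $h(u^2)$ does not contribute to their periods. The terms inserted by the $R$-matrix model are products of exchanges. Up to an arbitrarily small modification, such an exchange moves one point a distance $\ell>0$ in the direction $e^{i\varphi}v$ on copy $i$, and another point back on a copy $j<i$. The Airy functor replaces these motions by piecewise lifts, with positive terms inserted. As $\re(e^{-i\varphi}\lambda(e^{i\varphi}v))=\re\lambda(v)$, each resulting term has $\re(e^{-i\varphi}W)\ge\ell(\min J_i-\max J_j)>0$. This proves (P).

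\smallskip
\emph{Step 2: Extracting a Stokes factor.} This step uses the classical factorization of Stokes matrices \cite{BJL79}. All braids now lie in a union of disks, so a period is a difference $F(\bp')-F(\bp)$ of values of one function. For an arc $J$ of angles contained in a half-open half circle, let $G_J(y)$ consist of $1$ plus sums of terms with $\arg W\in J$. This is a group of unitriangular matrices, and $G_{J\sqcup J'}=G_JG_{J'}=G_{J'}G_J$ for adjacent arcs. Put
\[
H(\varphi)=G_{(\varphi-\pi/2,\,\varphi+\pi/2)},\qquad G_\pm=H(\pm\pi/2),\qquad G_0=G_{\{0\}}.
\]

Let $g(y)$ be the value of $\Phi$ on $\{y\}\times I$, traversed from $\pi/2$ to $-\pi/2$. By (P), it is a product of elements of groups $H(\varphi)$ with $\varphi$ nonincreasing. For $\varphi\ge\psi$ we have $H(\varphi)\subset G_{[\psi+\pi/2,\,\varphi+\pi/2)}H(\psi)$. Hence $g(y)\in G_{[0,\pi)}G_-=G_+G_0G_-$. Write
\[
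g(y)=g^+(y)\,S^0_y\,g^-(y).
\]
This decomposition is unique, as one sees by comparing the signs of $\im W$.

For $y'$ near $y$, functoriality gives $g(y)=t_+g(y')t_-$, where $t_\pm$ is the value of $\Phi$ on a short path at $\varphi=\pm\pi/2$. By (P), $t_\pm\in G_\pm(y)\subset G_\pm(y')$. Therefore
\[
S^0_y=\big(g^+(y)^{-1}t_+g^+(y')\big)\,S^0_{y'}\,\big(g^-(y')t_-g^-(y)^{-1}\big).
\]
This is (N2). It also shows that the transport of $S^0$ is conjugate, by $g^+$, to $\Phi$ at $\varphi=\pi/2$. So the transport satisfies (M). Conditions (N1), (1) and (2) follow.

\smallskip
\emph{Step 3: The initial walls.} Near a general point of $D$, the period of a charge in the support vanishes identically along $D$. So the charge fixes the lifts of all points that are not involved. It also preserves the number of points on each component $\Sigma_i$. At a branch point, it is therefore the charge of a detour.

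At the diagonal, it takes sheets $(i,j)$ to sheets $(k,l)$ on the same components, with $\lambda_i+\lambda_j\equiv\lambda_k+\lambda_l$. At most one component has two sheets, so $\{i,j\}=\{k,l\}$, and we have the charge of an exchange. Now Lemma~\ref{lem:monodromy} gives (N3).

For (3), compare $S^0$ modulo $\hbar$ with the tensor product of the one-point models, which are trivial on unramified disks. This is a network by Remark~\ref{rem:tensor}. All periods tend to $0$ at $x$, so Corollary~\ref{cor:unique} shows that the two agree after we shrink $U$. \qed

\section{Existence and the algebra map}\label{sec:existence}

In Sections~\ref{ss:linear}--\ref{ss:glue} the coefficients are taken modulo a fixed power $\hbar^n$.

Over a small polydisk $U$ about a point $x\in C^\kappa$, each component of $\Gamma$ contains exactly one charge over $x$. We call its period the \emph{level} of the component. Levels add under multiplication. The local model $S^0$ at $x$ and its transport $T$ have level zero. Multiplying by them takes finitely many components to finitely many components. We shrink $U$ freely, a finite number of times. \emph{Symmetric} means invariant under the stabilizer of $x$.

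\subsection{The linear problem}\label{ss:linear}

Let $e=t-\rho$ and $0<\nu\le e(x)$. We consider families of elements of $A_y$, $y\in U\cap X$, supported in finitely many components of level $\nu$. Let $\pr$ denote projection to the terms with real period.

A family $s$ is \emph{flat} if $s_{y'}=T^{-1}s_yT$ along every path. A family $\xi$ of terms with real period $W<e$ is a \emph{perturbation} if, for each $y$ and $\epsilon>0$ and all $y'$ close enough to $y$,
\begin{equation}\label{eq:linear}
\xi_{y'}=\pr(T^{-1}\xi_yT)\quad\text{in the terms with }W\le e-\epsilon.
\end{equation}
Along a short path from $y$, the terms of $T$ have real period at $y$. So if $s$ is flat, the part of $\pr(s)$ with $W<e$ is a perturbation. We denote it by $\pr_e(s)$.

\begin{lemma}\label{lem:linear}
Near $x$, every symmetric perturbation is $\pr_e(s)$ for a symmetric flat family $s$.
\end{lemma}

\begin{proof}
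\emph{Step 1.} We first take values in $\hbar^lA/\hbar^{l+1}A$ and drop the symmetry. We show that $\xi=\pr_e(s)$ near $x$ for a unique flat $s$.

Only $T$ modulo $\hbar$ matters. By Proposition~\ref{prop:local}(3) it preserves each component, so we treat one component at a time. Its charge over $x$ has $p_a\ne p_a'$ for some $a$ with $x_a\notin Z$. Otherwise $W$ would equal $\nu$ all along the stratum of $x$, contrary to genericity.

Write $y=(y_a,\hat y)$. There is a coordinate $w$ on $\Delta_a$, centered at $x_a$, such that
\[
W=\nu+w+W'.
\]
Here $W'$ depends only on $\hat y$ and the charge, and it tends to $0$ as $\hat y\to\hat x$. Modulo $\hbar$, the transport in $y_a$ is tautological and has no monodromy around the other points. The transport in $\hat y$ does not depend on $y_a$.

Fix a small $r>0$ and keep $\hat y$ very close to $\hat x$, compared with $r$. For each $\hat y$ and each charge $\gamma$, there is exactly one point with $\re w=-r$ at which $W(\gamma)$ is real. This point lies in $X$. It satisfies $W<e$, because $|dw|$ dominates the length element of $d$ and $e$ is $\frac12$-Lipschitz. Let $s^\gamma$ be the $\gamma$-term of $\xi$ at this point, continued in $y_a$, and put $s=\sum_\gamma s^\gamma$. Any flat family with $\pr_e(s)=\xi$ is given by this formula, which proves uniqueness.

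Let $y$ be the point at which $s^\gamma$ is read. All charges that have real period at $y$ are read at $y$, so $\xi_y=\pr(s_y)$. The other terms of $s_y$ do not contribute to the $\gamma$-term of $T^{-1}s_yT$ along a short path. Hence \eqref{eq:linear} says that $s$ is flat.

The perturbation $\xi-\pr_e(s)$ vanishes at the points where we read. In a general slice in the direction $y_a$, each wall is a horizontal segment that avoids $D$. By \eqref{eq:speed}, its part with $W<e$ is connected and contains such a point. The terms of a perturbation are constant along it. So $\xi-\pr_e(s)$ vanishes on all these slices near $x$. If it were nonzero at some other point, its term of least period would persist along the wall by \eqref{eq:linear}, and would reach a general slice. Thus it vanishes near $x$.

\smallskip
\emph{Step 2.} Suppose that $s$ is a symmetric flat solution modulo $\hbar^l$. Lift its value at one point to an element modulo $\hbar^{l+1}$. For any conjugate $\sigma$ of a half twist, (M) gives
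\[
[T(\sigma)^2,s]=\hbar\,[T(\sigma),s]\equiv0 \pmod{\hbar^{l+1}},
\]
since $s$ is flat and symmetric modulo $\hbar^l$. The group $\pi_1(U\cap X)$ is generated by the loops $\sigma^2$ and the conjugates of meridians of branch points, and the latter act trivially. So the lift extends to a flat family modulo $\hbar^{l+1}$.

Now $\xi-\pr_e(s)$ is a perturbation divisible by $\hbar^l$. By Step 1 we can correct $s$ by a flat family divisible by $\hbar^l$, so that $\pr_e(s)=\xi$ modulo $\hbar^{l+1}$. A permutation changes the corrected $s$ by a flat family that is divisible by $\hbar^l$ and killed by $\pr_e$. By the uniqueness in Step 1, this family is zero. Induction on $l$ finishes the proof.
\end{proof}

\subsection{Local extension}

Suppose that networks on $C^\kappa$ below $t'-\rho$ exist for all $t'<t$. By Corollary~\ref{cor:unique} they fit together into a symmetric family $S$, with terms in the range $W<e=t-\rho$.

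\begin{lemma}\label{lem:extend}
Every $x\in C^\kappa$ has a neighborhood carrying a network below the constant $t+1$ that agrees with $S$ in the terms with $W<e$.
\end{lemma}

\begin{proof}
If $e(x)<0$, use $S^0$. Otherwise, by Corollary~\ref{cor:bounded}, we may assume that the support of $S$ lies in finitely many components, all with levels in $[0,e(x)]$.

Taking the part of level zero is then a ring homomorphism that commutes with factorization and preserves the initial networks. So this part of $S$ is a network below $e-\epsilon$ for every $\epsilon>0$. Its periods tend to $0$ at $x$. By Corollary~\ref{cor:unique}, it agrees with $S^0$ near $x$ in the terms with $W<e$.

Let $s$ be a finite sum of symmetric flat families of positive levels. Near $x$ its terms have $\re W>0$, so we can define
\[
S^s_y=[(1+s_y)S^0_y].
\]
We check that this is a network below $t+1$. Condition (N1) is clear. For $y'$ near $y$, write $S^0_y=TS^0_{y'}T_-$ for the factorization at $y'$. Flatness gives
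\[
(1+s_y)S^0_y=T\,(1+s_{y'})S^0_{y'}\,T_-,
\]
and (N2) follows from \eqref{eq:trans}. Near a general point of $D$, none of the finitely many relevant charges of positive level has real period. So $S^s=S^0$ there below $t+1$, which gives (N3).

The levels of $S$ generate an additive monoid with finitely many elements in $(0,e(x)]$. We construct $s$ by induction on these elements $\nu$. Suppose that $S$ and $S^s$ agree in levels below $\nu$. Then so do the three factors of $S_y$ and $S_y^s$ at a nearby point $y'$. Let $\delta$ be the part of $S-S^s$ of level $\nu$. Subtracting the two factorizations gives
\[
\delta_{y'}=\pr(T^{-1}\delta_yT_-^{-1}),
\]
because the changes in the outer factors contribute only terms with nonreal period. Since $S^0_yT_-^{-1}=TS^0_{y'}$, the family $\xi=\delta\,(S^0)^{-1}$ satisfies \eqref{eq:linear}.

By Lemma~\ref{lem:linear}, $\xi=\pr_e(s')$ for a symmetric flat $s'$ of level $\nu$. Replacing $s$ by $s+s'$ changes $S^s$ in level $\nu$ by $\pr(s')S^0$, and leaves the lower levels unchanged. This completes the induction. Terms of level greater than $e(x)$ have $W>e$ near $x$, so the final $S^s$ is the required network.
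\end{proof}

\subsection{Gluing}\label{ss:glue}

\begin{proposition}\label{prop:modn}
Modulo $\hbar^n$, there is a network on $C^\kappa$ below $t-\rho$ for every $t$.
\end{proposition}

\begin{proof}
For $t<0$, take $S=1$. It remains to show that existence for all $t'<t$ implies existence for some $t+\delta$ with $\delta>0$.

Cover the compact set $\{\rho\le t+1\}$ by finitely many open sets $V_j$. Choose them so that, for some $r>0$, the closed $r$-neighborhood of $V_j$ lies in the domain of a network $S^j$ from Lemma~\ref{lem:extend}. Let $\delta<\min(1,r/4)$.

Suppose that $S^j$ and $S^k$ differ at a point of $V_j\cap V_k$, in a term with $W+\rho\le t+\delta$. By Corollary~\ref{cor:unique}, they also differ in a term with
\[
W+\rho\le t+\delta-\tfrac34r+\tfrac12r<t.
\]
But both agree with $S$ in that range. Hence the truncations of the $S^j$ below $t+\delta-\rho$ glue, and they extend by $1$ to all of $C^\kappa$.
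\end{proof}

\subsection{Polynomial coefficients}

\begin{proposition}\label{prop:exist}
There is a spectral network on $C^\kappa$ with coefficients in $\Z[\hbar]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:modn} and uniqueness, there are compatible spectral networks $S^{(n)}$ modulo $\hbar^n$. Let $S$ be their inverse limit, with terms in the $\hbar$-adic completions of the $A^\gamma$. It satisfies (N1) by Corollary~\ref{cor:bounded}. We must check that the neighborhoods in (N2) and (N3) can be chosen independently of $n$.

Fix $E$, and let $x$ be a point of $X$ or a general point of $D$. By Corollary~\ref{cor:bounded}, there is a neighborhood of $x$ on which all the truncations of the $S^{(n)}$ at $E+1$ lie in one finite set of components, with levels in $[0,E+1]$. By Corollary~\ref{cor:unique}, on a smaller neighborhood independent of $n$, their parts of level zero are trivial if $x\in X$ and are the initial network if $x\in D$. At a general point of $D$ there are no other levels. This proves (N3).

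Let $x\in X$. Finitely many charges of level at most $E+\frac12$ are sums of the charges of positive level just listed. By genericity, $W$ is a submersion at each of them. Choose a ball about $x$ on which each of their walls is connected and every listed period is within a factor close to $1$ of its level.

In these levels, both $S^{(n)}_y$ and $[S^{(n)}_x]_y$ satisfy (N2) on the ball. By \eqref{eq:terms}, the part of their difference of lowest level is locally constant along each wall. It vanishes at $x$, so the difference is zero. This proves (N2) below $E$.

By Lemma~\ref{lem:free}, each $A^\gamma$ embeds in its $\hbar$-adic completion. Call a term good if it lies in $A^\gamma$. Conditions (G1)--(G3) hold, so all terms of $S$ are good by Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Existence and uniqueness of the network are Proposition~\ref{prop:exist} and Corollary~\ref{cor:unique}. By uniqueness the network is invariant under permutations, so its transport is defined on $\pi_1(X/\mathfrak S_\kappa)$.

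For each $E$, condition (N3) and Lemma~\ref{lem:monodromy} give the relations (M) on small loops near a general point of $D$, up to errors whose action tends to infinity with $E$. These loops can be joined to the base point by paths of bounded length. Hence (M) holds exactly. The braid group of $C$ is the quotient of $\pi_1(X/\mathfrak S_\kappa)$ by the meridians of the branch points, and all its half twists are conjugate. So the transport defines an algebra map $\mathcal F_\theta$ on $\BSk_\kappa(C)$.

Property (2) follows from Remark~\ref{rem:tensor} and uniqueness modulo $\hbar$. Property (3) holds because the completion is trivial for real exact $\Sigma$.

It remains to prove (1). For $\kappa=1$, call a term good if it is a combination of paths that project to null-homotopic loops in $C$. Lemma~\ref{lem:descent} shows that all terms of the network are good. Together with (2), this shows that modulo $\hbar$ the image of $g\in\pi_1(C)\wr\mathfrak S_\kappa$ consists of tuples of paths that project to $g$. This image is invertible, hence nonzero. Images of different elements have disjoint supports, and the target modulo $\hbar$ has no $\Z$-torsion. So $\mathcal F_\theta$ is injective modulo $\hbar$.

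By Lemma~\ref{lem:free}, a nonzero element of $\BSk_\kappa(C)$ has the form $\hbar^kb$ with $b\not\equiv0$ modulo $\hbar$, and the target has no $\hbar$-torsion. Therefore $\mathcal F_\theta(\hbar^kb)=\hbar^k\mathcal F_\theta(b)\ne0$. \qed

\section{The role of the poles}\label{sec:poles}

\begin{proof}[Proof of Proposition~\ref{prop:poles}]
Suppose that $\mathcal F$ is such a map, and put $G=\pi_1(\overline C)$. Some sheet is unbounded near a pole, so $\Sigma'$ has a noncompact component. Set $\hbar=0$, tensor with $\Q$, and project to the block of this component. We obtain a unital map from $\Q G$ to a matrix algebra $R$ over the group algebra of a free group.

Projection of paths makes $R$ a $G$-graded algebra, and $\mathcal F(g)$ is an invertible element of degree $g$. Hence $R=\bigoplus_g\mathcal F(g)R_1$ is a free $\Q G$-module.

The trivial representation of the free group gives a nonzero finite-dimensional $R$-module $V$ with a projective resolution of length at most one. This is also a projective resolution over $\Q G$. So
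\[
H^2(G;\op{End}V)=\op{Ext}^2_{\Q G}(V,V)=0.
\]
But the trace makes $H^2(G;\Q)\cong\Q$ a direct summand of the left-hand side, a contradiction.
\end{proof}

\begin{example}\label{ex:incomplete}
Let $\overline C=\mathbb P^1$ and let $\Sigma$ be given by $(\zeta-1/z)^2=1$. Then $C=\C^*$, and $\Sigma$ consists of two copies of $C$. It is real exact and satisfies Condition~\ref{cond:simple}, but Condition~\ref{cond:complete} fails at $0$. We claim that for $\kappa=2$ and generic $\theta$ there is no spectral network.

A braid either returns to its initial lift or swaps the sheets of the two points. In the first case its period is locally constant, so it cannot be positive. A nonzero product of two swaps returns to its initial lift. Hence the terms of a network would be constant along their walls.

Continue the initial term $\hbar\se$ along a loop on which $x_2-x_1$ is fixed and $x_1$ describes a small circle about $0$. The period does not change. The charge changes by the difference of the two lifts of that circle, which has infinite order in $H_1(\Sigma)$. Repeating the loop gives infinitely many terms with the same period at one point, contrary to (N1).
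\end{example}

\end{document}
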